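\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\,\mathrm d}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\rc}{\mathcal R}
\newcommand{\lm}{\mathcal L^d}
\newcommand{\mc}{M^{*(d-1)}}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cp}{\mathcal P}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bo}{\mathbf 0}

\begin{document}

\title[A short proof of the zero-one law for recurrence]{A short proof of the zero-one law for recurrence of piecewise expanding maps on $[0,1]^d$}
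\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a piecewise expanding map of $[0,1]^d$ preserving an exponentially mixing measure $\mu$ with density in $L^q$, $q>1$, and let $\{H_n\}$ be shrinking hyperrectangles centered at the origin. He and Liao proved that $T^n\bx\in\bx+H_n$ infinitely often for almost no $\bx$ if the volumes of the $H_n$ are summable, and for almost every $\bx$ otherwise. We give a short elementary proof, by cutting the cube into small boxes of equal $\mu$-measure and counting the returns of a point to its own box. It needs neither the geometry of cylinder sets nor a differentiation theorem for rectangles. The same argument gives their theorem for hyperboloids, without their two-sided bound on the density.
\end{abstract}

\maketitle

\section{Introduction}

By Poincar\'e's recurrence theorem, almost every orbit of a probability-preserving map $T$ of a separable metric space comes back arbitrarily close to its starting point. Boshernitzan \cite{Bo} made this quantitative: if the $\alpha$-dimensional Hausdorff measure of the space is $\sigma$-finite, then
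\[\liminf_{n\to\infty}n^{1/\alpha}d(T^nx,x)<\infty\quad\text{almost everywhere}.\]
For rapidly mixing systems one expects a sharp criterion. Given radii $r_n$, the set of $x$ with $d(T^nx,x)<r_n$ for infinitely many $n$ should be null or conull, depending on the convergence of a series of volumes.

Such zero-one laws were obtained for self-similar and self-conformal sets in \cite{CWW,BF}, for classes of conformal systems in \cite{HLSW,KZ}, and for expanding integer matrices in \cite{KKP}. He and Liao \cite{HL} then treated piecewise expanding maps of the cube, with hyperrectangles and hyperboloids as targets, in analogy with the shrinking target results of \cite{LLVZ}. Later work has counted the returns \cite{He,LLSV,PR} and allowed twisted targets \cite{LM}; see the survey \cite{HLV}. The aim of this note is a short proof of the zero-one laws of He and Liao.

We recall their setting. Let $X=[0,1]^d$, let $|\cdot|$ be the maximum norm and let $\lm$ be Lebesgue measure. For $A\subset\R^d$, write $\partial A$ for its boundary, $A(\rho)$ for its closed $\rho$-neighbourhood, and
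\[\mc(A)=\limsup_{\rho\to0^+}\frac{\lm(A(\rho))}{\rho}\]
for its upper Minkowski content. A \emph{box} is a product of $d$ intervals, each of which may or may not contain its endpoints.

\begin{defn}[Piecewise expanding map]\label{d:map}
A map $T\colon X\to X$ is piecewise expanding if there are disjoint connected open sets $U_1,\dots,U_P\subset X$, whose closures cover $X$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item Each $T|_{U_i}$ is injective, has a $C^1$ extension to $\overline{U_i}$, and satisfies $\|D_\bx T\|\ge L$ for a constant $L>1$.
\item Each $\partial U_i$ lies in a compact, piecewise $C^1$ embedded hypersurface, so that $\mc(\partial U_i)<\infty$.
\end{enumerate}
\end{defn}

Throughout, $\mu$ is a $T$-invariant probability measure with density $h$ with respect to $\lm$. We extend $h$ by zero outside $X$.

\begin{defn}[Exponential mixing]\label{d:mix}
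The measure $\mu$ is exponentially mixing if, for every collection $\cc$ of measurable subsets of $X$ with $\sup_{F\in\cc}\mc(\partial F)<\infty$, there are $c,\tau>0$ such that
\begin{equation}\label{eq:mix}
|\mu(F\cap T^{-n}G)-\mu(F)\mu(G)|\le ce^{-\tau n}\mu(G)
\end{equation}
for all $F,G\in\cc$ and $n\ge1$.
\end{defn}

The targets are the hyperrectangles and hyperboloids
\[R(\bx,\br)=\prod_{i=1}^d(x_i-r_i,x_i+r_i),\qquad H(\bx,\delta)=\bx+\{\bz\in[-1,1]^d:|z_1\cdots z_d|<\delta\}.\]
Let $\br_n=(r_{n,1},\dots,r_{n,d})\in(\R_{\ge0})^d$ and $\delta_n\ge0$ tend to zero, not necessarily monotonically, and put
\begin{align*}
\rc(\{\br_n\})&=\{\bx\in X:T^n\bx\in R(\bx,\br_n)\text{ for infinitely many }n\},\\
\rc^\times(\{\delta_n\})&=\{\bx\in X:T^n\bx\in H(\bx,\delta_n)\text{ for infinitely many }n\}.
\end{align*}

\begin{thm}[{\cite[Theorem 1.3]{HL}}]\label{t:main}
Assume that $T$ is piecewise expanding, that $\mu$ is exponentially mixing, and that $h\in L^q(\lm)$ for some $q>1$. Then
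\[\mu(\rc(\{\br_n\}))=\begin{cases}0&\text{if }\sum_{n}r_{n,1}\cdots r_{n,d}<\infty,\\ 1&\text{if }\sum_{n}r_{n,1}\cdots r_{n,d}=\infty.\end{cases}\]
\end{thm}

\begin{thm}\label{t:hyp}
Under the same assumptions,
\[\mu(\rc^\times(\{\delta_n\}))=\begin{cases}0&\text{if }\sum_{n}\delta_n(-\log\delta_n)^{d-1}<\infty,\\ 1&\text{if }\sum_{n}\delta_n(-\log\delta_n)^{d-1}=\infty,\end{cases}\]
where terms with $\delta_n=0$ are read as $0$.
\end{thm}

\begin{rem}
Theorem \ref{t:hyp} contains \cite[Theorem 1.4]{HL}. There $h$ is assumed to be bounded above and away from zero on an open set of full $\mu$-measure, which implies $h\in L^\infty$.
\end{rem}

\begin{rem}
The closest earlier arguments are those of \cite{HL} and of He \cite{He}. The latter works under related hypotheses and also finds the asymptotic number of returns, which we do not recover. Like both, we use the second moment method. We dispense with three ingredients that they share.
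\begin{enumerate}[\upshape(1)]
\item They rescale the target at each point $\bx$, control the dependence of the scale on $\bx$, approximate the resulting events from inside and outside, and finally return to the original targets. We use the event that $\bx$ and $T^n\bx$ lie in the same box of a fixed family. This event implies $T^n\bx\in R(\bx,\br_n)$, and mixing applies to it directly.
\item To correlate times $m$ and $n$ with $m$ much smaller than $n$, they bound the boundaries of cylinder sets by induction along inverse branches, and then compare two partitions. We cover the event at time $m$ by small cubes. This uses only an upper bound on $DT$ and the finiteness of $\mc(\partial U_i)$.
\item They rely on Zygmund's differentiation theorem for rectangles. We use Fubini's theorem and the ordinary Lebesgue differentiation theorem.
\end{enumerate}
The localization to balls in \cite{HL} and the quantitative Borel--Cantelli lemma in \cite{He} are not needed either.
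\end{rem}

\begin{rem}
Several ideas are borrowed. Giving all targets the same measure is due to Kirsebom, Kunde and Persson \cite{KKP}, and freezing the target on a small set appears in \cite[Lemma 2.2]{HLSW}. Returns to the same cell of a fine partition are a classical tool, going back at least to \cite{Bo}. The double use of mixing in Lemma \ref{l:corr} follows \cite{HL,He}. The threshold $m=\sqrt n$, and the use of mixing with an arbitrary second set, are as in \cite{He}. Discarding the orbits that pass near a discontinuity, as in Lemma \ref{l:cover}, is a standard device for maps with singularities; compare \cite{GHN}.
\end{rem}

Section \ref{s:main} contains the whole proof of Theorem \ref{t:main}. In Section \ref{s:hyp} we apply its two propositions to hyperboloids.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Let $\cc$ be the collection of Borel sets $F\subset X$ such that
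\begin{equation}\label{eq:class}
\lm\big((\partial F)(\rho)\big)\le K\rho\quad\text{for all }0<\rho\le1.
\end{equation}
We fix $K$ so large that $\cc$ contains all boxes in $X$ and, by Definition \ref{d:map} (ii), the sets $U_i$. Let $c,\tau$ be the mixing constants of $\cc$.

\begin{lem}\label{l:mix}
Inequality \eqref{eq:mix} holds for $F\in\cc$ and every measurable set $G$.
\end{lem}

\begin{proof}
Fix $F$ and $n$. The sets $G\subset X$ satisfying \eqref{eq:mix} include the boxes, and are closed under finite disjoint unions and monotone limits. By the monotone class theorem they include all Borel subsets of $X$. Changing $G$ by a $\mu$-null set affects neither side.
\end{proof}

From now on, \emph{mixing} refers to Lemma \ref{l:mix}. Let $\cd_n$ be a partition of $X$ into cubes of side $\ell_n=1/\lfloor e^{\tau n/(2d)}\rfloor$. Then
\begin{equation}\label{eq:grid}
\#\cd_n\le e^{\tau n/2}\quad\text{and}\quad\ell_n\le2e^{-\tau n/(2d)}.
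\end{equation}
We write $v_n=r_{n,1}\cdots r_{n,d}$.

\subsection{Convergence part}

For $H_n=R(\bo,\br_n)$ we have
\[\lm(H_n(\ell_n))\le\prod_{i=1}^d(2r_{n,i}+2\ell_n)=2^dv_n+O(\ell_n).\]
So the convergence part is a case of the following proposition.

\begin{prop}\label{p:conv}
Let $H_n\subset\R^d$ be Borel sets with $\sum_n\lm(H_n(\ell_n))<\infty$, and let $E_n=\{\bx\in X:T^n\bx\in\bx+H_n\}$. Then $\mu(\limsup E_n)=0$.
\end{prop}

\begin{proof}
Let $Z_k$ be the set of $\bx$ such that, for every $n$, the cube $D\in\cd_n$ containing $\bx$ has $\mu(D)\le k\lm(D)$. By the Lebesgue differentiation theorem, $\mu(\bigcup_{k\in\N} Z_k)=1$.

Suppose that $D\in\cd_n$ meets $Z_k$. For every $\bz\in D$, the map $T^n$ sends $D\cap E_n$ into $\bz+H_n(\ell_n)$. Since $e^{-\tau n}\le\lm(D)$, mixing gives
\[\mu(D\cap E_n)\le(k+c)\,\lm(D)\,\mu\big(\bz+H_n(\ell_n)\big).\]
Average over $\bz\in D$, sum over these cubes $D$, and use Fubini's theorem:
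\[\mu(Z_k\cap E_n)\le(k+c)\int_{\R^d}\mu\big(\bz+H_n(\ell_n)\big)\dif\bz=(k+c)\,\lm(H_n(\ell_n)).\]
This is summable in $n$, so $\mu(Z_k\cap\limsup E_n)=0$ for every $k$.
\end{proof}

\subsection{Divergence part}

We use a Borel--Cantelli lemma for targets that are constant on boxes.

\begin{prop}\label{p:div}
Let $I\subset\N$ and $a,\theta>0$. For each $n\in I$, let $\cp_n$ be a family of at most $n^a$ disjoint boxes in $X$, of total $\mu$-measure at least $\theta$. Assign to each $Q\in\cp_n$ a target $Q^*\in\cc$, which may depend on $n$, so that all these targets have the same measure $\mu(Q^*)=p_n$. Put
\[A_n=\bigcup_{Q\in\cp_n}Q\cap T^{-n}Q^*.\]
If $\sum_{n\in I}p_n=\infty$, then $\mu(\limsup A_n)\ge\theta^2$.
\end{prop}

\subsubsection{Boxes of equal measure}

For hyperrectangles we simply take $Q^*=Q$.

\begin{proof}[Proof of the divergence part, assuming Proposition \ref{p:div}]
Suppose that $\sum_n v_n=\infty$, and fix $0<\varepsilon<1$. Let $I$ be the set of $n\ge2^d/\varepsilon$ with $v_n\ge n^{-2}$ and $|\br_n|\le1$. Then $\sum_{n\in I}v_n=\infty$.

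For $n\in I$, divide the $i$-th edge of $X$ into $\lfloor1/r_{n,i}\rfloor+1\le2/r_{n,i}$ equal intervals. This partitions $X$ into at most $2^d/v_n$ cells, and any two points $\bx,\by$ of one cell satisfy $\by\in R(\bx,\br_n)$. Put $p_n=\varepsilon2^{-d}v_n$. Hyperplanes are $\mu$-null, so we can slice each cell, perpendicularly to the first axis, into boxes of measure exactly $p_n$ and one remainder of measure less than $p_n$. The remainders have total measure at most $\varepsilon$.

Let $\cp_n$ consist of the slices of measure $p_n$, so that $\#\cp_n\le1/p_n\le n^3$, and let $Q^*=Q$. Every $\bx\in A_n$ satisfies $T^n\bx\in R(\bx,\br_n)$. Hence $\mu(\rc(\{\br_n\}))\ge(1-\varepsilon)^2$, and $\varepsilon$ was arbitrary.
\end{proof}

It remains to prove Proposition \ref{p:div}. In the rest of this section the indices $m$ and $n$ range over $I$.

\subsubsection{Estimating the measures of $A_n$ and $A_m\cap A_n$}

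Put $\eta_n=cn^ae^{-\tau n}$. Applying mixing to each pair $Q,Q^*$ and summing, we get
\begin{equation}\label{eq:first}
(\theta-\eta_n)p_n\le\mu(A_n)\le(1+\eta_n)p_n.
\end{equation}
Likewise, if $W$ is a union of $k$ disjoint boxes $D$, then mixing for the pairs $D\cap Q,Q^*$ gives
\begin{equation}\label{eq:W}
\mu(W\cap A_n)\le(\mu(W)+k\eta_n)p_n.
\end{equation}
The next lemma lets us use \eqref{eq:W} with $W$ close to $A_m$. It is the only place where the regularity of $T$ and the hypothesis $h\in L^q$ are used.

\begin{lem}\label{l:cover}
Let $n$ be large and $m<\sqrt n$. The union $W$ of the cubes of $\cd_n$ that meet $A_m$ satisfies $\mu(W\setminus A_m)\le1/n$.
\end{lem}

\begin{proof}
Let $\Lambda>1$ be an upper bound for $\|D_\bx T\|$ on $\bigcup_iU_i$, and put $\rho=\Lambda^m\ell_n$. By \eqref{eq:grid},
\begin{equation}\label{eq:rho}
\rho\le2\Lambda^{\sqrt n}e^{-\tau n/(2d)}\le1.
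\end{equation}
Let $Y$ be the union of the sets $(\partial F)(\rho)$, where $F$ runs through the $U_i$, the boxes $Q\in\cp_m$ and their targets $Q^*$. If $\bz\in X\setminus Y$, then the closed ball of radius $\rho$ about $\bz$ lies entirely inside or entirely outside each such $F$. In particular it lies in some $U_i$, so $T$ is $\Lambda$-Lipschitz on it.

Let $\bx\in W$, and suppose that $T^j\bx\notin Y$ for $0\le j\le m$. Choose $\by\in A_m$ with $|\bx-\by|\le\ell_n$, say $\by\in Q\cap T^{-m}Q^*$. By induction,
\[|T^j\bx-T^j\by|\le\Lambda^j\ell_n\le\rho\quad\text{for }0\le j\le m.\]
The cases $j=0$ and $j=m$ give $\bx\in Q$ and $T^m\bx\in Q^*$, so $\bx\in A_m$. Thus $W\setminus A_m\subset\bigcup_{j=0}^mT^{-j}Y$.

By \eqref{eq:class} and H\"older's inequality, with $s=1-1/q$ and $C=\|h\|_qK^s$,
\begin{equation}\label{eq:holder}
\mu\big((\partial F)(\rho)\big)\le C\rho^s\quad\text{for all }F\in\cc.
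\end{equation}
Since $\mu$ is invariant, $\mu(W\setminus A_m)\le(m+1)(P+2m^a)C\rho^s$. By \eqref{eq:rho} this is exponentially small in $n$.
\end{proof}

\begin{lem}\label{l:corr}
For all large $n$ and all $m<n$,
\[\mu(A_m\cap A_n)\le\big(p_m+\eta_m+ce^{-\tau(n-m)}+2/n\big)p_n.\]
\end{lem}

\begin{proof}
Suppose first that $m<\sqrt n$. The set $W\supset A_m$ of Lemma \ref{l:cover} consists of at most $e^{\tau n/2}$ cubes, so \eqref{eq:W} gives
\[\mu(A_m\cap A_n)\le\big(\mu(A_m)+1/n+e^{\tau n/2}\eta_n\big)p_n.\]
Here $\mu(A_m)\le p_m+\eta_m$ by \eqref{eq:first}, and $e^{\tau n/2}\eta_n\le1/n$ for large $n$.

Now suppose that $m\ge\sqrt n$. For $Q\in\cp_m$ and $S\in\cp_n$, mixing twice gives
\[\mu\big(Q\cap S\cap T^{-m}(Q^*\cap T^{-(n-m)}S^*)\big)\le\big(\mu(Q\cap S)+ce^{-\tau m}\big)\big(p_m+ce^{-\tau(n-m)}\big)p_n.\]
The sets on the left partition $A_m\cap A_n$, and there are at most $n^{2a}$ of them. Hence
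\[\mu(A_m\cap A_n)\le\big(1+cn^{2a}e^{-\tau\sqrt n}\big)\big(p_m+ce^{-\tau(n-m)}\big)p_n.\]
The middle factor is at most $1+c$, and $(1+c)cn^{2a}e^{-\tau\sqrt n}\le 2/n$ for large $n$.
\end{proof}

\subsubsection{Completing the proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Proposition \ref{p:div}]
Fix a large $M$, and let $\sigma_N=\sum_{M\le n\le N}p_n$, which tends to infinity with $N$. The sum of $\eta_m+ce^{-\tau(n-m)}+2/n$ over $m<n$ is bounded independently of $n$. So \eqref{eq:first} and Lemma \ref{l:corr} show that the function $f_N=\sum_{M\le n\le N}\chi_{A_n}$ satisfies
\[\int f_N\dif\mu\ge\theta\sigma_N-O(1)\quad\text{and}\quad\int f_N^2\dif\mu\le\sigma_N^2+O(\sigma_N).\]
By the Cauchy--Schwarz inequality, as in \cite{CE},
\[\mu\Big(\bigcup_{n\ge M}A_n\Big)\ge\limsup_{N\to\infty}\frac{(\int f_N\dif\mu)^2}{\int f_N^2\dif\mu}\ge\theta^2.\]
Letting $M\to\infty$ proves the proposition, and with it Theorem \ref{t:main}.
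\end{proof}

\begin{rem}
He and Liao note that for $d=1$ it suffices that $T$ be continuous and strictly monotone on each $U_i$. Our proof covers this too. Up to a null set, $A_m$ is then a union of at most $P^mm^a$ intervals, and we take $W=A_m$ in Lemma \ref{l:corr}.
\end{rem}

\section{Proof of Theorem \ref{t:hyp}}\label{s:hyp}

Induction on $d$ gives, for $0<\delta<1$,
\begin{equation}\label{eq:vol}
\lm(H(\bo,\delta))=2^d\delta\sum_{j=0}^{d-1}\frac{(-\log\delta)^j}{j!},
\end{equation}
which is comparable to $\delta(-\log\delta)^{d-1}$ as $\delta\to0$. We need two further facts.

\begin{lem}\label{l:hyp}
\begin{enumerate}[\upshape(i)]
\item We have $\lm\big((\partial H(\bo,\delta))(\rho)\big)=O(\rho)$, uniformly in $0<\delta,\rho\le1$.
\item For fixed $t>0$, we have $\lm(H(\bo,\delta)\setminus[-t,t]^d)=o\big(\lm(H(\bo,\delta))\big)$ as $\delta\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
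(i) The boundary is covered by $\partial[-1,1]^d$ and the $2^d$ reflections of the set $\Sigma=\{\bz\in[0,1]^d:z_1\cdots z_d=\delta\}$. No point of $\Sigma$ exceeds another in every coordinate. So $\bz$ and $\bz+u(1,\dots,1)$ cannot both lie in $\Sigma(\rho)$ when $u>2\rho$. As $\Sigma(\rho)\subset[-1,2]^d$, Fubini's theorem along the direction $(1,\dots,1)$ gives $\lm(\Sigma(\rho))=O(\rho)$.

(ii) For $d=1$ the set is empty once $\delta\le t$. For $d\ge2$, if $|z_i|>t$ then the other coordinates lie in the $(d-1)$-dimensional hyperboloid with parameter $\delta/t$. By \eqref{eq:vol}, the volume in question is $O_t(\delta(-\log\delta)^{d-2})$.
\end{proof}

By (i), we may choose $K$ in \eqref{eq:class} so that $\cc$ also contains every intersection of a hyperboloid $H(\bx,\delta)$, $\delta\le1$, with a box in $X$.

\subsection{Convergence part}

For $H_n=H(\bo,\delta_n)$, Lemma \ref{l:hyp} (i) gives $\lm(H_n(\ell_n))\le\lm(H_n)+O(\ell_n)$. By \eqref{eq:vol}, Proposition \ref{p:conv} applies.

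\subsection{Divergence part}

Let $I$ be the set of $n$ with $n^{-2}\le\delta_n<1$, and for $n\in I$ put $w_n=\lm(H(\bo,\delta_n/2))$. The omitted terms of the series have a finite sum, so $\sum_{n\in I}w_n=\infty$. By Lemma \ref{l:hyp} (ii), the functions $w_n^{-1}\chi_{H(\bo,\delta_n/2)}$ form an approximate identity. Hence
\[g_n(\bx):=w_n^{-1}\mu(H(\bx,\delta_n/2))\]
converges to $h$ in $L^1(\lm)$, and therefore in $\mu$-measure. Given $0<\varepsilon<1$, choose $\kappa>0$ with $\mu\{h>2\kappa\}>1-\varepsilon$. After removing finitely many elements of $I$, we have $\mu\{g_n>\kappa\}>1-\varepsilon$ and $n\ge2d$ for all $n\in I$.

Partition $X$ into cubes of side $n^{-3}$, and let $\cp_n$ consist of the cubes $Q$ that contain a point $\bx_Q$ with $g_n(\bx_Q)>\kappa$. Their total measure exceeds $1-\varepsilon$. Put
\[Q^*=H(\bx_Q,\delta_n/2)\cap\{\by\in X:y_1\le u\}\in\cc,\]
where $u$ is chosen so that $\mu(Q^*)=p_n:=\kappa w_n$. For $\bx\in Q$ and $\by\in Q^*$,
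\[\prod_{i=1}^d|y_i-x_i|<\frac{\delta_n}2+dn^{-3}\le\delta_n,\]
because replacing $\bx_Q$ by $\bx$ changes each factor by at most $n^{-3}$ and all factors lie in $[0,1]$. So every $\bx\in A_n$ satisfies $T^n\bx\in H(\bx,\delta_n)$. Proposition \ref{p:div} with $a=3d$ gives $\mu(\rc^\times(\{\delta_n\}))\ge(1-\varepsilon)^2$, and Theorem \ref{t:hyp} follows. \qed

\begin{rem}
With one more argument, the hypothesis $h\in L^q$ can be dropped from both theorems. It was used only for \eqref{eq:holder}, and a bound of that form follows from mixing.

It suffices to treat $\rho=1/k$ with $k$ a large integer. Let $V$ be the union of the cubes in the grid of mesh $\rho$ on $X$ that meet $(\partial F)(\rho)$. Then $\lm(V)\le2K\rho$, so $V$ consists of at most $2K\rho^{1-d}$ cubes, and $\mc(\partial V)$ is bounded independently of $F$ and $\rho$. Thus Lemma \ref{l:mix} holds for these sets $V$, with some constants $c',\tau'$. Let $V'$ be the set of points of $V$ whose orbits stay in $\bigcup_iU_i$, so that $\mu(V\setminus V')=0$. Since $T$ is locally $\Lambda$-Lipschitz on $\bigcup_iU_i$, the set $T^jV'$ has outer Lebesgue measure at most $2K\Lambda^{dj}\rho$. If this number is less than $\lm\{h>0\}$, then $T^jV'$ misses a set $G$ with $\mu(G)>0$. Then $\mu(V\cap T^{-j}G)=0$, and mixing forces $\mu(V)\le c'e^{-\tau'j}$. The largest such $j$ gives \eqref{eq:holder} with $s=\tau'/(d\log\Lambda)$ and a new constant $C$.
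\end{rem}

\end{document}
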